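\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\TGr}[2]{T^{*}\Gr(#1,#2)}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Tor}{\on{Tor}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\End}{\on{End}}
\newcommand{\im}{\on{im}}
\newcommand{\rk}{\on{rk}}
\newcommand{\diag}{\on{diag}}
\newcommand{\extp}{{\textstyle\bigwedge}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\se}{\mathsf{e}}
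\newcommand{\sff}{\mathsf{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\MF}{\mathrm{MF}}

\title{Windows and the Rickard complex via the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tseu's theorem that the Cautis--Kamnitzer--Licata equivalence for the stratified Mukai flop is a magic window equivalence. The common kernel comes from an associated graded of the regular representation of $\GL(k)$, and the window condition follows by comparing two filtrations on it.
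\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k,N$ with $2k\leq N$. The variety of square-zero endomorphisms of $\bC^{N}$ of rank at most $k$ has two symplectic resolutions, the cotangent bundles
\[
Y_{+}=\TGr{k}{\bC^{N}},\qquad Y_{-}=\TGr{\bC^{N}}{k}
\]
of the Grassmannians of subspaces and of quotients. The birational map between them is the \textit{stratified Mukai flop}, and their fibre product has $k+1$ components $\fZ^{(0)},\dots,\fZ^{(k)}$. For $k=1$ the structure sheaf of the fibre product gives a derived equivalence \cite{Kaw,Nam1}, but this fails already for $(k,N)=(2,4)$ \cite{Nam2}.

We compare two constructions that work for every $k$. Cautis, Kamnitzer and Licata \cite{CKL10,CKL13} use a categorical $\fsl(2)$ action to form a Rickard complex, whose terms are shifts of sheaves $\Theta^{(i)}$ on the components $\fZ^{(i)}$. Its convolution is an equivalence $\bT:\Db(Y_{+})\to\Db(Y_{-})$. Halpern-Leistner and Sam \cite{HLS} start from the presentation of $Y_{\pm}$ as symplectic reductions of a representation $X$ of $G=\GL(k)$. Kn\"orrer periodicity $\Psi$ turns $\Db(Y_{\pm})$ into categories of matrix factorizations on two open subsets $X^{\pm}\times\fg$ of $X\oplus\fg$, and each interval $[n,n+N)$ determines a window equivalence $\bW_{[n,n+N)}$ between these. Tseu proved that the two constructions agree.

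\begin{introthm}[\cite{Tseu}]
The following square commutes up to natural isomorphism:
\[
\begin{tikzcd}[column sep=huge]
\MF_{G\times\bC^{\times}}(X^{+}\times\fg,w) \arrow[r,"{\bW_{[-k,N-k)}}"] & \MF_{G\times\bC^{\times}}(X^{-}\times\fg,w)\\
\Db(Y_{+}) \arrow[r,"\bT"] \arrow[u,"\Psi"] & \Db(Y_{-}). \arrow[u,"\Psi"']
\end{tikzcd}
\]
\end{introthm}

The proof in \cite{Tseu} rewrites the Rickard complex in terms of matrix factorization kernels and extends its terms and differentials over the unstable locus. The extended terms have weights in an interval that is one unit too long. The main work is to show that the extra weight disappears in the convolution, which is done one Kempf--Ness stratum at a time by a cancellation indexed by Schubert classes.

This paper gives a proof without these steps. In \S\ref{sec:kernel} we express the sheaves $\Theta^{(i)}$ through the space $R$ of pairs $(\beta,\tau)$ of $k\times k$ matrices. On $R$ the whole kernel can be written down at once. Filter the regular representation $\bC[\GL(k)]$ by placing the Peter--Weyl summand of highest weight $\la$ in degree
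\[
|\ell_{1}|+\dots+|\ell_{k}|,\qquad \ell_{j}=\la_{j}+k+1-j.
\]
The associated graded $M$ is a $\bC[R]$-module, with $\beta$ and $\tau$ acting as the symbols of $g$ and $g^{-1}$. Counting the positive $\ell_{j}$ filters $M$ by the terms of the Rickard complex, and shows that its syzygies have weights in $[-k,0]$. Counting the negative $\ell_{j}$ filters $M$ by the same terms twisted once by the determinant, and gives the bound $[-k-1,-1]$. So the weights lie in $[-k,-1]$, which is exactly what the window requires.

In \S\ref{sec:stacks} we deduce the theorem from two propositions. The first is the statement about $M$ just described, proved in \S\ref{sec:module}. The second, proved in \S\ref{sec:rigid}, says that the sheaves $\Theta^{(i)}$ can be assembled equivariantly into the kernel of an equivalence in only one way. As a result, the Rickard differentials never have to be computed or extended. Beyond textbook material, we quote only the results that define $\Psi$, $\bW$ and $\bT$, and Kempf's theorem on collapsings.

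Several ideas come from earlier work. The space $R$, the correspondence $S$ of \S\ref{sec:kernel}, and the reduction of the window condition to a weight bound on $R$ are Tseu's \cite[\S\S3.5--3.6]{Tseu}; see also \cite{BCFMV} for Grassmann flops. We prove what we need about them. The description of $\Theta^{(i)}$ is a form of \cite[Proposition 6.3]{CKL13}, and the gluing of these sheaves along divisors was studied by Cautis \cite{Cau12}. The principle that an indecomposable complex with the terms of the Rickard complex is the Rickard complex appears in \cite[Remark 4.2]{Cau15}. Finally, the definition of $M$ was suggested by two results on Hodge modules. Cautis, Dodd and Kamnitzer \cite{CDK} realize the kernel of a Rickard equivalence as the associated graded of a Hodge module, and Perlman and Raicu \cite{PR} describe the Hodge filtration on $\bC[\GL(k)]$ by highest weights. Neither result is used below. Our contribution is the use of $M$ and its two filtrations to obtain the window condition.

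\section{Preliminaries}

We work over $\bC$, and functors between derived categories are derived. We assume $1\leq k\leq N/2$, since for $k=0$ both varieties are points and both equivalences are the identity.

\subsection{Nakajima quiver varieties}\label{sec:Nak}
Let $V$ be a vector space of dimension $k$, let $G=\GL(V)$ with Lie algebra $\fg$, and put
\[
X=\Hom(V,\bC^{N})\oplus\Hom(\bC^{N},V),\qquad g\cdot(a,b)=(ag^{-1},gb).
\]
The moment map is $\mu(a,b)=ba$. Its entries form a regular sequence by Lemma~\ref{lem:complexes} below. Let $X^{+}$ be the locus where $a$ is injective and $X^{-}$ the locus where $b$ is surjective. They cut out the open substacks $Y_{+}$ and $Y_{-}$ of
\[
\fX=[\mu^{-1}(0)/G].
\]
A point of $\TGr{n}{\bC^{N}}$ is a pair $(V_{n},x)$, where $\dim V_{n}=n$ and $x\in\End(\bC^{N})$ satisfies $\im x\subset V_{n}\subset\ker x$. We identify $Y_{+}$ with $\TGr{k}{\bC^{N}}$ by $(a,b)\mapsto(\im a,ab)$, and $Y_{-}$ with $\TGr{N-k}{\bC^{N}}$ by $(a,b)\mapsto(\ker b,ab)$.

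\subsection{Window categories}
Let $I$ be an interval. A representation of $G$ \textit{has weights in $I$} if all its torus weights lie in $I^{k}$. For the irreducible representation $\bS^{\la}V$ this just means that every $\la_{j}$ lies in $I$. The intervals add under tensor products. If $E$ is a trivial representation of dimension $r$, then
\begin{equation}\label{eq:wedge}
\extp^{\bullet}(V\otimes E)\text{ and }\extp^{\bullet}(V^{\vee}\otimes E)\text{ have weights in }[0,r]\text{ and }[-r,0]\text{ respectively.}
\end{equation}

For a representation $T$ of $G$, let $W_{I}(T)\subset\Db_{G}(T)$ consist of the objects isomorphic to a bounded complex of bundles $E\otimes\cO_{T}$, where each $E$ is a representation with weights in $I$. These bundles are projective as equivariant sheaves, so $W_{I}(T)$ is a triangulated subcategory.

\begin{lem}\label{lem:Koszul}
Let $B$ be a projective variety with trivial $G$-action, $\cE$ an equivariant vector bundle on $B$, and $\cU\subset T\otimes\cO_{B}$ an equivariant subbundle. Let $p:\on{Tot}(\cU)\to T$ be the projection. If the fibres of $\cE\otimes\extp^{\bullet}(T/\cU)^{\vee}$ have weights in $I$, then the pullback of $\cE$ to $\on{Tot}(\cU)$ satisfies $p_{*}\cE\in W_{I}(T)$.
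\end{lem}

\begin{proof}
By the Koszul resolution of $\on{Tot}(\cU)$ in $B\times T$, the object $p_{*}\cE$ is an iterated cone of shifts of the bundles $H^{n}(B,\cE\otimes\extp^{r}(T/\cU)^{\vee})\otimes\cO_{T}$.
\end{proof}

\subsection{Matrix factorizations}
Consider the function $w(a,b,\xi)=\on{Tr}(ba\xi)$ on $X\oplus\fg$, and grade the coordinate ring by putting $X^{\vee}$ in degree $0$ and $\fg^{\vee}$ in degree $2$. A \textit{graded matrix factorization} is a graded $G$-equivariant coherent sheaf with an equivariant endomorphism of degree $1$ and square $w$. We write $\MF_{G\times\bC^{\times}}(X\oplus\fg,w)$ for their derived category, in which short exact sequences give exact triangles. A bounded complex $(F,d)$ of coherent sheaves on $\fX$ defines a factorization
\[
\Psi(F)=(F\otimes\Sym\fg^{\vee},\,d),
\]
because $w$ acts on this module by zero. The same formula applies over $X^{\pm}$ and commutes with restriction.

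\begin{thm}[Kn\"orrer periodicity \cite{Isik,Ship,Hira}]\label{thm:KP}
The functor $\Psi$ gives equivalences
\[
\Db(\fX)\simeq\MF_{G\times\bC^{\times}}(X\oplus\fg,w),\qquad
\Db(Y_{\pm})\simeq\MF_{G\times\bC^{\times}}(X^{\pm}\times\fg,w).
\]
\end{thm}

Let $\cW_{I}\subset\MF_{G\times\bC^{\times}}(X\oplus\fg,w)$ be the full subcategory of objects isomorphic to a factorization with underlying sheaf $E\otimes\cO_{X\oplus\fg}$, where $E$ is a graded representation with weights in $I$.

\begin{thm}[{\cite[\S5]{HLS}}]\label{thm:HLS}
For $I=[n,n+N)$ with $n\in\mathbb{Z}$, the restrictions
\[
\iota_{\pm}^{*}:\cW_{I}\longrightarrow\MF_{G\times\bC^{\times}}(X^{\pm}\times\fg,w)
\]
are equivalences of triangulated categories.
\end{thm}

The \textit{window equivalence} is $\bW_{I}=\iota_{-}^{*}\circ(\iota_{+}^{*})^{-1}$. For such $I$ the category $\cW_{I}\simeq\Db(Y_{+})$ is idempotent complete, hence closed under direct summands.

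The next lemma is standard, and it lets us work with ordinary sheaves for the rest of the paper. Its proof is the construction of higher homotopies of Shamash and Eisenbud \cite[\S7]{Eis}. Write $\kappa:\mu^{-1}(0)\hookrightarrow X$ for the inclusion.

\begin{lem}\label{lem:transfer}
If $F\in\Db(\fX)$ and $\kappa_{*}F\in W_{I}(X)$, then $\Psi(F)\in\cW_{I}$.
\end{lem}

\begin{proof}
View $F$ as a bounded complex on $X$ whose terms are killed by $\mu$. By projectivity there is a quasi-isomorphism $P\to F$ from a complex $P$ as in the definition of $W_{I}(X)$. Its cone $(C,d)$ is acyclic and contains $F$, with $C/F=P[1]$. We construct equivariant maps
\[
\partial_{n}:C\longrightarrow C\otimes\Sym^{n}\fg^{\vee},\qquad n\geq1,
\]
which vanish on $F$ and change the degree in $C$ by $1-2n$, such that $\partial=d+\sum\partial_{n}$ squares to $w$ on $C\otimes\Sym\fg^{\vee}$.

Suppose $\partial'=d+\partial_{1}+\dots+\partial_{n-1}$ is such that $w-\partial'^{2}$ has no terms of order less than $n$ in $\fg^{\vee}$. The operator $w-\partial'^{2}$ kills $F$ and commutes with $\partial'$. So its term of order $n$ is a cocycle in $\Hom^{\bullet}(P[1],C\otimes\Sym^{n}\fg^{\vee})^{G}$. This complex is acyclic, so the term can be written as $d\partial_{n}+\partial_{n}d$. The process stops because $C$ is bounded.

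The factorization $(C\otimes\Sym\fg^{\vee},\partial)$ contains $\Psi(F)$ with quotient in $\cW_{I}$, so it suffices to show that it is a zero object. By Theorem~\ref{thm:KP} it is isomorphic to some $\Psi(F')$. Both factorizations are flat over $\Sym\fg^{\vee}$, so derived restriction to $X\times\{0\}$ gives $\kappa_{*}F'\cong C\cong0$. Hence $F'\cong 0$.
\end{proof}

\subsection{Kempf collapsings}

\begin{thm}[\cite{Kempf}]\label{thm:Kempf}
Let $T$ be a representation of a connected reductive group $\Gamma$. Let $T_{0}\subset T$ be a subspace stable under a parabolic subgroup $P$, whose unipotent radical acts trivially on $T_{0}$. If $\Gamma\times_{P}T_{0}\to\Gamma\cdot T_{0}$ is birational, then the closed subvariety $\Gamma\cdot T_{0}$ is normal and has rational singularities.
\end{thm}

\begin{lem}\label{lem:complexes}
Let $E_{1},E_{2},E_{3}$ be vector spaces of dimensions $n_{1},n_{2},n_{3}$ with $n_{1}+n_{3}\leq n_{2}$. Then the scheme
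\[
\{(u,v)\in\Hom(E_{1},E_{2})\oplus\Hom(E_{2},E_{3})\mid vu=0\}
\]
is an integral complete intersection of codimension $n_{1}n_{3}$ with rational singularities.
\end{lem}

\begin{proof}
The stratum where $\rk u=n_{1}-r$ has codimension
\[
r(n_{2}-n_{1}+r)+(n_{1}-r)n_{3}\geq n_{1}n_{3}+r^{2}
\]
in the ambient space. So the scheme is a complete intersection in which the smooth irreducible open subset $r=0$ is dense. In particular it is integral. It is the birational image of the bundle with fibre $\Hom(E_{1},U)\oplus\Hom(E_{2}/U,E_{3})$ over $U\in\Gr(n_{1},E_{2})$, and Theorem~\ref{thm:Kempf} applies.
\end{proof}

\section{The categorical action}

We denote an integral functor and its kernel by the same symbol. To separate the target of a functor from its source, we write $V',G',X',\fX'$ for second copies of $V,G,X,\fX$, and we regard $Y_{-}$ as a substack of $\fX'$.

\subsection{Hecke correspondences and the Rickard complex}
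For $m\leq n$, the \textit{Hecke correspondence} between $\TGr{m}{\bC^{N}}$ and $\TGr{n}{\bC^{N}}$ is
\[
\fZ_{m,n}=\{(V_{m},V_{n},x)\mid\im x\subset V_{m}\subset V_{n}\subset\ker x\}.
\]
It is a vector bundle over a flag variety, of total dimension $m(N-m)+n(N-n)$. The categorical $\fsl(2)$ action of \cite{CKL10,CKL13} is given by the kernels
\begin{align*}
\se^{(n-m)}&=\cO_{\fZ_{m,n}}\otimes\det(\bC^{N}/V_{n})^{m-n}\otimes\det(V_{m})^{n-m},\\
\sff^{(n-m)}&=\cO_{\fZ_{m,n}}\otimes\det(V_{n}/V_{m})^{N-m-n},
\end{align*}
where $\se$ lowers the dimension of the subspace and $\sff$ raises it. For $0\leq i\leq k$, put
\[
\Theta^{(i)}=\sff^{(N-2k+i)}\se^{(i)}\in\Db(Y_{+}\times Y_{-}).
\]
The kernel $\se^{(1)}\se^{(r-1)}$ is a direct sum of shifts of $\se^{(r)}$, and $\sff^{(r-1)}\sff^{(1)}$ is a direct sum of shifts of $\sff^{(r)}$. In both cases the lowest cohomological degree contains a single copy. Including these two copies, and then applying the counit of adjunction to the middle factor $\sff^{(1)}\se^{(1)}$, gives a class
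\[
d_{i}\in\Ext^{1}(\Theta^{(i)},\Theta^{(i-1)}).
\]
These classes are the differentials of the \textit{Rickard complex}
\[
\Theta^{(k)}[-k]\longrightarrow\dots\longrightarrow\Theta^{(1)}[-1]\longrightarrow\Theta^{(0)}.
\]
A \textit{convolution} of it is the last of a sequence of objects $\bT_{0}=\Theta^{(0)},\bT_{1},\dots,\bT_{k}$ with exact triangles
\begin{equation}\label{eq:Postnikov}
\bT_{i-1}\longrightarrow\bT_{i}\longrightarrow\Theta^{(i)}\longrightarrow\bT_{i-1}[1]
\end{equation}
such that the composite $\Theta^{(i)}\to\bT_{i-1}[1]\to\Theta^{(i-1)}[1]$ is $d_{i}$, up to the sign convention for shifts.

\begin{thm}[\cite{CKL13}]\label{thm:CKL}
The Rickard complex has a convolution $\bT$, unique up to isomorphism, and $\bT:\Db(Y_{+})\to\Db(Y_{-})$ is an equivalence.
\end{thm}

\begin{rmk}\label{rmk:invariant}
The classes $d_{i}$ are $\SL(N)$-invariant, and this is all we use of their definition. Indeed, all the kernels above are $\SL(N)$-equivariant. Each of the two inclusions and the counit is unique up to an automorphism of a line bundle on a Hecke correspondence, and such an automorphism is a scalar. So $\SL(N)$ preserves the span of $d_{i}$. Being a perfect group, it fixes $d_{i}$.
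\end{rmk}

\subsection{Main result}
From now on $I=[-k,N-k)$. Because of the identification in \S\ref{sec:Nak}, our $\bT$ is the functor called $\bT'$ in \cite[\S3.3]{Tseu}.

\begin{thm}\label{thm:main}
There is an isomorphism of functors $\bW_{I}\circ\Psi\simeq\Psi\circ\bT$ on $\Db(Y_{+})$.
\end{thm}

\subsection{The kernels}\label{sec:kernel}
Consider the representations
\[
R=\Hom(V',V)\oplus\Hom(V,V'),\qquad L=\det(V)\otimes\det(V')^{-1}
\]
of $G\times G'$. Write $(\beta,\tau)$ for a point of $R$, and let $Z\subset R$ be the subscheme defined by $\beta\tau=0$ and $\tau\beta=0$. In suitable bases, any point of $Z$ takes the form
\[
z_{r,s}=\bigl(\diag(1^{r},0^{k-r}),\ \diag(0^{k-s},1^{s})\bigr),\qquad r+s\leq k.
\]
A point in the orbit $O_{r,s}$ of $z_{r,s}$ is a map $\beta$ of rank $r$ together with a map $\on{coker}\beta\to\ker\beta$ of rank $s$. Hence
\begin{equation}\label{eq:dim}
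\dim O_{r,s}=k^{2}-(k-r-s)^{2}.
\end{equation}
Let $Z_{i}$ be the reduced closure of $O_{k-i,i}$. It is the union of the orbits $O_{r,s}$ with $r\leq k-i$ and $s\leq i$.

Let $U$ be the tautological subbundle on $\Gr(k-i,V)$, and put
\[
\cU_{i}=\Hom(V',U)\oplus\Hom(V/U,V')\subset R\otimes\cO.
\]
Let $\widetilde{Z}_{i}\subset\on{Tot}(\cU_{i})$ be the zero scheme of the section $\beta\tau$ of $\Hom(V/U,U)$, and let $p$ denote the projection to $R$.

\begin{lem}\label{lem:Zi}
The variety $Z_{i}$ is normal, $\dim\widetilde{Z}_{i}=k^{2}$, and $p_{*}\cO_{\widetilde{Z}_{i}}\cong\cO_{Z_{i}}$. With respect to the group $G'$, we have $\cO_{Z_{i}}\in W_{[i-k,i]}(R)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:complexes} fibrewise to $V/U\to V'\to U$. It shows that the section $\beta\tau$ is regular and that $\widetilde{Z}_{i}$ is a variety with rational singularities. The map $p:\widetilde{Z}_{i}\to Z_{i}$ is proper, and it is birational because $U=\im\beta$ over $O_{k-i,i}$.

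Likewise $Z_{i}$ is the birational image of the bundle $\Hom(V'/U',U)\oplus\Hom(V/U,U')$ over $\Gr(k-i,V)\times\Gr(i,V')$, the inverse being given by $(U,U')=(\im\beta,\im\tau)$. By Theorem~\ref{thm:Kempf}, $Z_{i}$ is normal with rational singularities. A resolution of $\widetilde{Z}_{i}$ also resolves $Z_{i}$, so $p_{*}\cO_{\widetilde{Z}_{i}}\cong\cO_{Z_{i}}$.

The Koszul resolution of $\cO_{\widetilde{Z}_{i}}$ on $\on{Tot}(\cU_{i})$ has terms $\extp^{r}\Hom(V/U,U)^{\vee}$, on which $G'$ acts trivially. By \eqref{eq:wedge}, the exterior algebra of
\[
(R/\cU_{i})^{\vee}=\bigl(V'\otimes(V/U)^{\vee}\bigr)\oplus\bigl(V'^{\vee}\otimes U\bigr)
\]
has weights in $[i-k,i]$. The last claim now follows from Lemma~\ref{lem:Koszul}.
\end{proof}

To pass from $R$ to the flop, let $S$ be the variety of triples
\[
a:V\hookrightarrow\bC^{N},\qquad\beta:V'\to V,\qquad b:\bC^{N}\to V',
\]
with $a$ injective. It has two $(G\times G')$-equivariant maps
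\begin{align*}
\varphi&:S\longrightarrow R, & (a,\beta,b)&\longmapsto(\beta,ba),\\
\pi&:S\longrightarrow X^{+}\times X', & (a,\beta,b)&\longmapsto\bigl((a,\beta b),(a\beta,b)\bigr).
\end{align*}
Since $a$ is injective, $\varphi$ is smooth and $\pi$ is a closed embedding. The two moment maps pull back to $\beta\tau$ and $\tau\beta$, where $\tau=ba$. So $\pi_{*}\varphi^{*}$ is an exact functor from equivariant coherent sheaves on $Z$ to coherent sheaves on $Y_{+}\times\fX'$. Its values are $\GL(N)$-equivariant, because $\varphi$ is invariant and $\pi$ is equivariant for $\GL(N)$.

Let $S^{-}\subset S$ be the locus where $b$ is surjective. Every fibre of $\varphi:S^{-}\to R$ is a single $\GL(N)$-orbit. To see this, move $a$ to the inclusion of $V$ in $\bC^{N}=V\oplus\bC^{N-k}$, so that $b=(\tau,b_{2})$. The stabilizer of $a$ replaces $b_{2}$ by $b_{2}h+\tau u$, for arbitrary $h\in\GL(N-k)$ and $u:\bC^{N-k}\to V$. The map $b$ is onto exactly when $b_{2}$ induces a surjection $\bC^{N-k}\to\on{coker}\tau$. Such surjections exist since $N-k\geq k$, and they form one $\GL(N-k)$-orbit.

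It follows that each $O_{r,s}$ gives rise to a single $\GL(N)$-orbit in $Y_{+}\times Y_{-}$. This is also an $\SL(N)$-orbit, as scalars act trivially. By the smoothness of $\varphi$,
\[
\fZ^{(i)}=\bigl(\varphi^{-1}(Z_{i})\cap S^{-}\bigr)/(G\times G')\subset Y_{+}\times Y_{-}
\]
is a normal irreducible variety of dimension $2k(N-k)$. By \eqref{eq:dim}, the intersection $\fZ^{(i)}\cap\fZ^{(j)}$ has codimension $(i-j)^{2}$ in $\fZ^{(j)}$, and it contains a dense $\SL(N)$-orbit.

\begin{lem}\label{lem:terms}
There is an $\SL(N)$-equivariant isomorphism $\Theta^{(i)}\cong\cO_{\fZ^{(i)}}\otimes L^{i}$.
\end{lem}

\begin{proof}
Consider the preimages of $\fZ_{k-i,k}$ and $\fZ_{k-i,N-k}$ in the triple product $Y_{+}\times\TGr{k-i}{\bC^{N}}\times Y_{-}$. Write $V_{k}=\im a$, $V_{N-k}=\ker b$ and $V_{k-i}=a(U)$ on their scheme-theoretic intersection. The conditions $\im x\subset V_{k-i}$ and $V_{N-k}\subset\ker x$ say that $x=a\beta b$ for a unique $\beta:V'\to U$. The remaining conditions $V_{k-i}\subset V_{N-k}$ and $V_{k}\subset\ker x$ say that $\tau|_{U}=0$ and $\beta\tau=0$. So the intersection is
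\[
(S^{-}\times_{R}\widetilde{Z}_{i})/(G\times G').
\]
Its dimension $2k(N-k)$ is the expected one. As the two preimages are smooth, they are Tor-independent. The line bundles in $\se^{(i)}$ and $\sff^{(N-2k+i)}$ multiply to
\[
\det(\bC^{N}/V_{k})^{-i}\otimes\det(V_{k-i})^{i}\otimes\det(V_{N-k}/V_{k-i})^{i}\cong L^{i},
\]
since $V'=\bC^{N}/V_{N-k}$. Now push forward to $Y_{+}\times Y_{-}$, using Lemma~\ref{lem:Zi} and flat base change along $\varphi$.
\end{proof}

\subsection{Extension to the stack}\label{sec:stacks}
The theorem rests on the following two propositions, which are proved in \S\ref{sec:module} and \S\ref{sec:rigid}.

\begin{prop}\label{prop:module}
There is a $(G\times G')$-equivariant coherent sheaf $M$ on $Z$ with the following properties.
\begin{enumerate}
\item It has an equivariant filtration $0=M_{-1}\subset M_{0}\subset\dots\subset M_{k}=M$ with $M_{i}/M_{i-1}\cong\cO_{Z_{i}}\otimes L^{i}$.
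\item On $R$, it has a finite equivariant resolution by bundles $T_{n}\otimes\cO_{R}$, where each $T_{n}$ is a representation of $G\times G'$ with $G'$-weights in $[-k,-1]$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:rigid}
Let $\cP$ be a sheaf on $Y_{+}\times Y_{-}$ with a filtration $0=\cP_{-1}\subset\cP_{0}\subset\dots\subset\cP_{k}=\cP$ and isomorphisms $\cP_{i}/\cP_{i-1}\cong\Theta^{(i)}$. Suppose that the classes
\[
\epsilon_{i}\in\Ext^{1}(\Theta^{(i)},\Theta^{(i-1)})
\]
of the extensions $\cP_{i}/\cP_{i-2}$ are $\SL(N)$-invariant, and that $\cP$ is the kernel of an equivalence. Then $\cP\cong\bT$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cK=\pi_{*}\varphi^{*}M$, a coherent sheaf on $Y_{+}\times\fX'$. The quotient $S/G$ is the total space of the subbundle
\[
\cU=\Hom(V',V_{k})\oplus\Hom(\bC^{N},V')\subset X'\otimes\cO
\]
on $\Gr(k,\bC^{N})$, so the projection $p:S/G\to X'$ is proper. Therefore $\cK$ defines an integral functor $\Phi:\Db(Y_{+})\to\Db(\fX')$.

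\smallskip\noindent\textit{Step 1: $\Phi$ followed by restriction to $Y_{+}$ is the identity.}
The map $a\beta$ is injective exactly when $\beta$ is invertible. This locus misses $Z_{i}$ for $i>0$, so on it $M$ is the structure sheaf of $Z_{0}=\{\tau=0\}$. There $\pi(a,\beta,b)=(y,\beta^{-1}\cdot y)$, where $y=(a,\beta b)$ is an arbitrary point of $\mu^{-1}(0)\cap X^{+}$. This is the graph of the group action, so $\cK|_{Y_{+}\times Y_{+}}$ is the structure sheaf of the diagonal.

\smallskip\noindent\textit{Step 2: $\Psi\Phi$ takes values in $\cW_{I}$.}
Let $q:Y_{+}\to\Gr(k,\bC^{N})$ be the projection. As $q$ is affine, $q^{*}\cO(1)$ is ample, and its powers split-generate the derived category of the smooth variety $Y_{+}$. It therefore suffices to treat these line bundles. We have
\[
\kappa_{*}\Phi(q^{*}\cO(m))\cong p_{*}(\cO(m)\otimes\varphi^{*}M).
\]
Since $\varphi$ is flat, Proposition~\ref{prop:module}(2) resolves $\cO(m)\otimes\varphi^{*}M$ on $S/G$ by pullbacks of vector bundles on $\Gr(k,\bC^{N})$ whose fibres have $G'$-weights in $[-k,-1]$. The exterior algebra of $(X'/\cU)^{\vee}=V'\otimes(\bC^{N}/V_{k})^{\vee}$ has weights in $[0,N-k]$, and
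\[
[-k,-1]+[0,N-k]\subset I.
\]
So $\kappa_{*}\Phi(q^{*}\cO(m))\in W_{I}(X')$ by Lemma~\ref{lem:Koszul}, and Lemma~\ref{lem:transfer} gives the claim.

\smallskip\noindent\textit{Step 3: restriction to $Y_{-}$.}
Let $\cP=\cK|_{Y_{+}\times Y_{-}}$. By the first two steps $(\iota_{+}^{*})^{-1}\Psi\simeq\Psi\Phi$, and hence
\[
\bW_{I}\circ\Psi\simeq\iota_{-}^{*}\circ\Psi\circ\Phi\simeq\Psi\circ\cP.
\]
In particular $\cP$ is the kernel of an equivalence. By Proposition~\ref{prop:module}(1) and Lemma~\ref{lem:terms}, it has an $\SL(N)$-equivariant filtration with quotients $\Theta^{(0)},\dots,\Theta^{(k)}$. Proposition~\ref{prop:rigid} gives $\cP\cong\bT$.
\end{proof}

\subsection{Grade restriction from two filtrations}\label{sec:module}
Let $H$ be the variety of isomorphisms $g:V'\to V$. By the Peter--Weyl theorem,
\[
\bC[H]=\bigoplus_{\la_{1}\geq\dots\geq\la_{k}}M^{\la},\qquad M^{\la}=\bS^{\la}V'\otimes(\bS^{\la}V)^{\vee},
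\]
where the summands are pairwise non-isomorphic irreducible representations of $G\times G'$. To $\la$ we attach the strictly decreasing sequence $\ell$ and the integer $\|\la\|$ given by
\[
\ell_{j}=\la_{j}+k+1-j,\qquad\|\la\|=|\ell_{1}|+\dots+|\ell_{k}|.
\]
By Pieri's rule, an entry of $g$ or of $g^{-1}$ multiplies $M^{\la}$ into the sum of those $M^{\nu}$ for which $\nu$ differs from $\la$ by $\pm1$ in a single place. For these we have $\|\nu\|=\|\la\|\pm1$.

\begin{defn}
Let $M$ be the associated graded of $\bC[H]$ for the increasing filtration by the subspaces $\bigoplus_{\|\la\|\leq d}M^{\la}$. It is an equivariant graded $\bC[R]$-module, on which the entries of $\beta$ and $\tau$ act in degree $1$ through the entries of $g$ and $g^{-1}$.
\end{defn}

The entries of $gg^{-1}$ and $g^{-1}g$ are constants, so the degree $2$ operators they induce vanish. Thus $M$ is a module over $\bC[Z]$.

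As a representation, $M$ is still the sum of the $M^{\la}$. Passing to the associated graded keeps just those Pieri components that move an entry of $\ell$ away from zero. So under the action of $\bC[R]$, positive entries of $\ell$ stay positive and negative entries stay negative. This gives two filtrations by submodules:
\begin{align*}
M_{i}&=\bigoplus\{M^{\la}\mid\ell\text{ has at least $k-i$ positive entries}\},\\
M'_{i}&=\bigoplus\{M^{\la}\mid\ell\text{ has at least $i$ negative entries}\}.
\end{align*}
The first increases from $M_{-1}=0$ to $M_{k}=M$. The second decreases from $M'_{0}=M$ to $M'_{k+1}=0$.

\begin{lem}\label{lem:pieces}
For $0\leq i\leq k$, there are equivariant isomorphisms
\[
M_{i}/M_{i-1}\cong\cO_{Z_{i}}\otimes L^{i},\qquad M'_{i}/M'_{i+1}\cong\cO_{Z_{i}}\otimes L^{i+1}.
\]
\end{lem}

\begin{proof}
Let $Q$ be either quotient, and put $c=i$ in the first case and $c=i+1$ in the second. Then $Q$ is the sum of the $M^{\la}$ with
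\begin{equation}\label{eq:cone}
\la_{1}\geq\dots\geq\la_{k-i}\geq-c\geq\la_{k-i+1}\geq\dots\geq\la_{k}.
\end{equation}
This set of weights contains $\la^{0}=(-c,\dots,-c)$, and $M^{\la^{0}}\cong L^{c}$ is spanned by $\det(g)^{-c}$. Throughout the set, the first $k-i$ entries of $\ell$ are nonnegative and the others are nonpositive. Hence
\begin{equation}\label{eq:additive}
\|\la\|=\|\la^{0}\|+\sum_{j}|\la_{j}+c|.
\end{equation}

Fix bases of $V$ and $V'$. Write $\Delta_{r}$ for the upper left $r\times r$ minor of a matrix and $\nabla_{s}$ for the lower right $s\times s$ minor. The functions $\Delta_{r}(g)$ and $\nabla_{s}(g^{-1})=\Delta_{k-s}(g)/\det(g)$ are highest weight vectors for the lower triangular subgroup of $G$ and the upper triangular subgroup of $G'$. Their $G'$-weights are $(1^{r},0^{k-r})$ and $(0^{k-s},(-1)^{s})$. So for $\la$ as in \eqref{eq:cone} there is a unique monomial $h_{\la}\in\bC[R]$ in
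\[
\Delta_{1}(\beta),\dots,\Delta_{k-i}(\beta),\ \nabla_{1}(\tau),\dots,\nabla_{i}(\tau)
\]
such that $h_{\la}(g,g^{-1})\det(g)^{-c}$ is a highest weight vector of $M^{\la}$, and every monomial in these minors arises in this way. The degree of $h_{\la}$ on $R$ is $\sum_{j}|\la_{j}+c|$. By \eqref{eq:additive}, the product $h_{\la}\cdot\det(g)^{-c}$ is therefore still a nonzero vector of $M^{\la}$ when computed in $M$. It follows that $\det(g)^{-c}$ generates $Q$, that is,
\[
Q\cong(\bC[R]/J)\otimes L^{c}
\]
for an invariant ideal $J$. Moreover, no $h_{\la}$ lies in $J$, while every strictly larger invariant ideal contains some $h_{\la}$.

It remains to identify $J$. No power of $\Delta_{k-i}(\beta)\nabla_{i}(\tau)$ lies in $J$, so the zero set of $J$ has a point with $\rk\beta\geq k-i$ and $\rk\tau\geq i$. This point lies in $Z$, hence in $O_{k-i,i}$. Therefore $J$ is contained in the ideal of $Z_{i}$. The latter contains no $h_{\la}$, because $h_{\la}(z_{k-i,i})=1$. So the two ideals are equal.
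\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:module}]
Lemma~\ref{lem:pieces} proves (1) and shows that $M$ is finitely generated. The minimal graded free resolution of $M$ is finite and can be chosen equivariant. Its terms are $T_{n}\otimes\cO_{R}$, where $T_{n}=\Tor_{n}^{\bC[R]}(M,\bC)$.

By Lemma~\ref{lem:Zi}, $\Tor^{\bC[R]}_{\bullet}(\cO_{Z_{i}},\bC)$ has $G'$-weights in $[i-k,i]$. Tensoring with $L$ shifts this interval by $-1$. The long exact sequences of the filtration $M_{\bullet}$ thus show that $T_{n}$ has weights in $[-k,0]$. Those of $M'_{\bullet}$ show that it has weights in $[-k-1,-1]$. Together these give (2).
\end{proof}

\begin{eg}[$k=1$]
Here $g^{n}$ has degree $|n+1|$, so $M=\bC[\beta,\tau]/(\beta\tau)\otimes L$, generated by $g^{-1}$. The two filtrations are given by the submodules $\beta M$ and $\tau M$. Up to the twist by $L$, the resulting kernel is the structure sheaf of the fibre product, as in \cite{Kaw,Nam1}.
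\end{eg}

\subsection{The Rickard complex as an iterated extension}\label{sec:rigid}

\begin{lem}\label{lem:ext}
We have $\Ext^{1}(\Theta^{(i)},\Theta^{(j)})=0$ for $j\leq i-2$. The space of $\SL(N)$-invariants in $\Ext^{1}(\Theta^{(i)},\Theta^{(i-1)})$ has dimension at most one.
\end{lem}

\begin{proof}
Let $j<i$. Let $\cR$ be the sheaf of rational sections of the line bundle $\Theta^{(j)}$ on $\fZ^{(j)}$, and let $\cI$ be the ideal of $\fZ^{(i)}$. The generic point of $\fZ^{(j)}$ is not in $\fZ^{(i)}$, so $\Ext^{\bullet}(\Theta^{(i)},\cR)=0$. Hence
\[
\Ext^{1}(\Theta^{(i)},\Theta^{(j)})\cong\Hom(\Theta^{(i)},\cR/\Theta^{(j)})
\]
is the space of sections of $(\cR/\Theta^{(j)})\otimes L^{-i}$ killed by $\cI$. Such a section vanishes away from $\fZ^{(i)}\cap\fZ^{(j)}$. Since $\fZ^{(j)}$ is normal, the section is determined by its germs at points of codimension one. The intersection has codimension $(i-j)^{2}$, which proves the first claim.

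For $j=i-1$ the intersection is a prime divisor $\fD\subset\fZ^{(i-1)}$. We check that $\cI$ generates the maximal ideal at its generic point. As $\varphi$ is smooth, this can be done on $R$. The normal variety $Z_{i-1}$ is smooth along the codimension one orbit $O_{k-i,i-1}$. It contains the line
\[
t\longmapsto\bigl(\diag(1^{k-i},t,0^{i-1}),\ \diag(0^{k-i+1},1^{i-1})\bigr),
\]
which meets that orbit at $t=0$. The minor $\Delta_{k-i+1}(\beta)$ vanishes on $Z_{i}$ and restricts to $t$ on the line, so it vanishes to order exactly one along the orbit.

The germs killed by $\cI$ are therefore those with at most a simple pole along $\fD$. They form a one-dimensional vector space over $\bC(\fD)$. The ratio of two nonzero invariant germs is an invariant rational function on $\fD$, and this is constant because $\fD$ has a dense $\SL(N)$-orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
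Let $1\leq i\leq k$. By the vanishing in Lemma~\ref{lem:ext}, both maps
\begin{equation}\label{eq:inj}
\Ext^{1}(\cP/\cP_{i-1},\cP_{i-1})\longrightarrow\Ext^{1}(\Theta^{(i)},\cP_{i-1})\longrightarrow\Ext^{1}(\Theta^{(i)},\Theta^{(i-1)})
\end{equation}
are injective. They send the class of $\cP$ to that of $\cP_{i}$ and then to $\epsilon_{i}$. If $\epsilon_{i}$ were zero, we would have $\cP\cong\cP_{i-1}\oplus\cP/\cP_{i-1}$. A point $(y,y')\in\fZ^{(i-1)}\cap\fZ^{(i)}$ lies in the support of both summands, so the equivalence $\cP$ would send $\cO_{y}$ to a decomposable object. This is impossible, so every $\epsilon_{i}$ is nonzero.

By \eqref{eq:Postnikov} and Lemma~\ref{lem:terms}, $\bT$ is a sheaf filtered by the $\bT_{i}$. It satisfies the same hypotheses as $\cP$, by Theorem~\ref{thm:CKL} and Remark~\ref{rmk:invariant}. So every $d_{i}$ is nonzero as well, and $\epsilon_{i}\in\bC^{\times}d_{i}$ by Lemma~\ref{lem:ext}.

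We now construct isomorphisms $\bT_{i}\cong\cP_{i}$ that induce nonzero scalars on the quotients $\Theta^{(i)}$. For $i=0$ there is nothing to do. Given such an isomorphism for $i-1$, both $\bT_{i}$ and $\cP_{i}$ define classes in $\Ext^{1}(\Theta^{(i)},\cP_{i-1})$. Their images under the second injection in \eqref{eq:inj} are nonzero multiples of $d_{i}$. So the two classes differ by a nonzero scalar, which gives the isomorphism for $i$. The case $i=k$ is the proposition.
\end{proof}

\end{document}
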